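\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\tY}{\widetilde Y}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title[The Boltzmann--Euler limit for Riemann solutions]
{A short proof of the hydrodynamic limit of the Boltzmann equation
toward Riemann solutions with shocks}
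\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boltzmann equation, hydrodynamic limit, Riemann problem, shock,
relative entropy}

\begin{document}

\begin{abstract}
Choe, Kang and Kim proved that, for well-prepared data, the one-dimensional
hard-sphere Boltzmann equation has a global solution which converges in $L^2$,
as the Knudsen number vanishes, to a small Riemann solution formed by two shocks
and a contact discontinuity. We give a short proof of this theorem, based on one
Lyapunov functional at the $H^1$ level. Two explicit cross terms turn the
dissipation of the collision operator into a diffusion that is diagonal in the
characteristic fields and has the exact Navier--Stokes coefficients. Each shock
then poses a scalar problem, which the Cauchy--Schwarz inequality settles because
$\log2<1$. The same proof allows either shock to be replaced by a rarefaction
wave, needs one derivative of the data instead of two, and bounds the error at
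every time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and the main theorem}

When collisions dominate transport, a rarefied gas should stay near local
equilibrium and move as an inviscid fluid. Making this precise is the part of
Hilbert's sixth problem that leads from kinetic theory to gas dynamics. We study
it for hard spheres in slab symmetry. In the Lagrangian mass coordinate $x\in\R$,
the distribution $f(t,x,\xi)$, $\xi\in\R^3$, solves
\begin{equation}\label{boltz}
f_t+\frac{\xi_1-u_1}{v}f_x=\frac1\kappa Q(f,f),\qquad
\frac1v\Bigl(1,\,u,\,\theta+\frac{|u|^2}2\Bigr)
=\int\Bigl(1,\,\xi,\,\frac{|\xi|^2}2\Bigr)f\,d\xi .
\end{equation}
Here $Q$ is the hard-sphere collision operator and $\kappa$ is the Knudsen number.
As $\kappa\to0$ one expects $f$ to approach the Maxwellian
\[
M[U]=v^{-1}(4\pi\theta/3)^{-3/2}\exp\bigl(-3|\xi-u|^2/(4\theta)\bigr),
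\qquad U=(v,u,\theta),
\]
of a solution of the Euler system with pressure $p=2\theta/(3v)$:
\begin{equation}\label{euler}
v_t-u_{1x}=0,\qquad u_{1t}+p_x=0,\qquad u_{2t}=u_{3t}=0,\qquad
\bigl(\theta+|u|^2/2\bigr)_t+(pu_1)_x=0 .
\end{equation}

For smooth Euler flows the limit goes back to Nishida \cite{Ni} and Caflisch
\cite{Ca}. A shock changes the problem, since the gas resolves it by a thin layer
whose position is not prescribed. Weak layers were constructed by Caflisch and
Nicolaenko \cite{CN}, shown to be positive by Liu and Yu \cite{LY}, and
constructed again with sharper bounds by M\'etivier and Zumbrun \cite{MZ}. Yu
\cite{Yu} inserted them in a matched expansion to treat noninteracting shocks.
Huang, Wang, Wang and Yang \cite{HWWY} reached generic Riemann solutions, with
convergence away from the discontinuities and from the initial time.

A Riemann solution is self-similar, so the limit $\kappa\to0$ is a long-time
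problem for $\kappa=1$. A suitable tool is the relative entropy of Dafermos
\cite{Da} and DiPerna \cite{DP}, combined with a weight and a shift. This is the
$a$-contraction method, developed for viscous shocks by Kang and Vasseur
\cite{KV1,KV2}. It gives the stability of composite waves for the Navier--Stokes
equations \cite{HKK,KVW,HL} and for general parabolic systems \cite{Me,KMV}. Wang
and Yu \cite{WY} carried it to the Boltzmann equation, for the
rarefaction--contact--shock pattern. Choe, Kang and Kim \cite{CKK} then treated the
shock--contact--shock pattern, and obtained the hydrodynamic limit for both
patterns without excluding any layer. Our purpose is to prove their result by a
much shorter argument.

\begin{theorem}[Informal statement of Theorem \ref{main}]
Let $U^E$ be a Riemann solution of \eqref{euler} of small strength. For
well-prepared data, \eqref{boltz} has a unique global solution $f^\kappa$, and
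\[
\iint|f^\kappa(t)-M[U^E(t)]|^2\,d\xi\,dx\le C\bigl(\kappa+\sqrt{\kappa t}\,\bigr)
\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\subsection{Main difficulties and strategy}

Two terms in the relative entropy balance cause trouble. A shock is compressive,
and produces a positive quadratic term as large as the viscous dissipation. The
contact wave produces a term with the nonintegrable factor $(1+t)^{-1}$. As in
\cite{KVW,WY,CKK}, we treat the first by a weight and a shift, and the second by a
Gaussian-weighted estimate whose idea is due to Huang, Li and Matsumura
\cite{HLM}. What we change is how the dissipation is extracted and spent.

First, the proof in \cite{CKK} substitutes the Chapman--Enskog expansion into the
moment equations. Controlling the remainder requires estimates on second
derivatives, on time derivatives and on the accelerations of the shifts. We
instead add to the entropy a cross term that completes a square in the collisional
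dissipation. This yields the Navier--Stokes diffusion matrix exactly, and the price
is one spatial derivative of the microscopic part. That derivative is controlled by
a plain energy estimate for $v^{-1}\partial_x$, which commutes with the transport
operator.

Second, the two shocks in \cite{HL,CKK} draw on the same viscous terms. They are
separated by moving cutoffs, which in \cite{CKK} call for a separate argument near
$t=0$. We add a second cross term, which removes the off-diagonal part of the
diffusion matrix. Each shock then draws only on its own characteristic component,
so there are no cutoffs. This term is a compensator in the sense of Shizuta and
Kawashima \cite{SK}. That the diagonal part governs long times is known from
\cite{Ka}, and compensators relative to one global Maxwellian are used in
\cite{MZ} for the stationary problem.

Third, the remaining scalar inequality has room to spare. We do not need the sharp
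Poincar\'e inequality of \cite{KV2}, the monotonicity of the profile, or the values
of the transport coefficients. The one-line argument behind Bargmann's bound
\cite{Ba} suffices. (A different non-sharp inequality was used for scalar laws in
\cite{KV1}.) The reduction to one characteristic component by a large fixed
multiple of a weight is as in \cite{Me,KMV}.

From the literature we take only classical bounds on $Q$ and the existence and
decay of weak shock profiles. No stability theorem is quoted.

Section \ref{s:state} states the theorem, and Section \ref{s:prel} sets up the
variables and the elementary waves. Section \ref{s:prop} formulates the a priori
estimate, from which Section \ref{s:proof} deduces the theorem. Sections
\ref{s:low}--\ref{s:end} prove that estimate. Local existence is in the Appendix.

\section{Statement of the main result}\label{s:state}

\subsection{Composite Euler waves}
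Fix $U_+=(v_+,u_+,\theta_+)$ with $v_+,\theta_+>0$. Let $U^E$ be a Riemann solution
of \eqref{euler} whose constant states are, from left to right,
$U_-,U_*,U^*,U_+$. Its second wave is a contact discontinuity, across which $p$ and
$u$ are continuous. Each of the first and third waves is a Lax shock or a
rarefaction. Let $\delta_j$ be the absolute change of $v$ across the $j$th wave, and
$\delta=\delta_1+\delta_2+\delta_3>0$. Waves of zero strength are omitted.

\subsection{Well-prepared initial data}
Put $M_\#=M[U_+]$, and let $\HH$ be the Hilbert space with inner product
\[
\ip fg=\tfrac23v_+\theta_+\int fg\,M_\#^{-1}d\xi
\]
and norm $|\cdot|$. The spaces $\HH_{\pm\nu}$ have the norms
$|f|_{\pm\nu}=|(1+|\xi|)^{\pm1/2}f|$. The corresponding $L^2(\R_x)$ norms are
$\|\cdot\|$ and $\|\cdot\|_{\pm\nu}$. We assume that $f_0^\kappa\ge0$ and
\begin{equation}\label{prep}
\|f_0^\kappa-M[U^E(0)]\|^2+\kappa^2\|\partial_xf_0^\kappa\|^2\le\kappa\varepsilon_1^2 .
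\end{equation}
Fix a smooth $\hat f:\R\to\HH_\nu$ equal to $M[U_\pm]$ for $\pm x\ge1$. A
\emph{solution} on $[0,T]$ is a function $f$ satisfying \eqref{boltz}, with density
bounded away from zero, such that
\[
f-\hat f\in\mathcal X_T:=C([0,T];H^1(\R;\HH))\cap L^2(0,T;H^1(\R;\HH_\nu)).
\]

\subsection{Statement of the main theorem}

\begin{theorem}\label{main}
There are $\delta_0\in(0,1)$ and $C$, depending only on $U_+$, with the following
property. Let $\delta\le\delta_0$, $\varepsilon_1\le\varepsilon_0:=\delta_0^{1/2}$ and
$\kappa>0$, and let $f_0^\kappa\ge0$ satisfy \eqref{prep}. Then \eqref{boltz} has a
unique solution $f^\kappa$ with this initial value on every interval $[0,T]$. It is
nonnegative, and for all $t\ge0$
\begin{equation}\label{rate}
\|f^\kappa(t)-M[U^E(t)]\|^2\le C(\varepsilon_1^2+\delta)\kappa
+C\delta^{3/2}(\varepsilon_1^2+\delta)^{1/2}(\kappa t)^{1/2}.
\end{equation}
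In particular, for every $T>0$,
\begin{equation}\label{rateT}
\int_0^T\!\!\iint|f^\kappa-M[U^E]|^2\,d\xi\,dx\,dt
\le C\bigl(\delta_0\kappa T+\delta_0^2\kappa^{1/2}T^{3/2}\bigr).
\end{equation}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite[Theorem 2.1]{CKK}, where the bound is
\[
C\kappa^{1/2}\Bigl[\kappa^{1/2}\bigl((\varepsilon_1+\delta_0)^2+\delta_0^{1/2}\bigr)T
+\delta_2T^{3/2}+\delta_0^2T^{3/2}\Bigr].
\]
It also contains the rarefaction--contact--shock version \cite[Theorem 9.2]{CKK}. The
hypothesis there is \eqref{prep} with additional terms in $f_t$, $f_{xx}$ and $f_{tx}$
on the left. The reference Maxwellian used there is colder than ours, which only
makes the norm of the data stronger.
\end{remark}

\section{Preliminaries on the Boltzmann equation and wave profiles}\label{s:prel}

We set $\kappa=1$, except in \S\ref{s:rescale}. The constants $c,C$, and those implicit
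in $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on $U_+$. The strength $\delta$ is
always small, so all states of $U^E$ lie within $O(\delta)$ of $U_+$.

\subsection{Macro--micro decomposition}
Write $Q=Q^+-Q^-$ for the symmetric bilinear form and its gain and loss parts, and
$L=2Q(M_\#,\cdot)$. Let $\cN$ be the span of $(1,\xi,|\xi|^2)M_\#$, with orthogonal
projection $P_0$, and let $P_1=I-P_0$. Functions annihilated by $P_0$ are called
microscopic. We use the following classical facts; see \cite[\S\S2--3]{MZ}. The
function $Q(f,g)$ is microscopic, $L$ is symmetric with kernel $\cN$, and
\begin{equation}\label{coll}
|Q^\pm(f,g)|_{-\nu}\lesssim|f|\,|g|_\nu+|f|_\nu|g|,\qquad
-\ip{Lg}g\ge c|P_1g|_\nu^2 .
\end{equation}
Moreover $Q^+(M_\#,\cdot)$ and $L+\nu$ are bounded on $\HH$, where
$\nu(\xi)\simeq1+|\xi|$ is the collision frequency.

We describe fluid states by $V=(v,u,s)$, where $\theta=v^{-2/3}e^s$, and write $M[V]$
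for their Maxwellians. Smooth solutions of \eqref{euler} satisfy $V_t+F(V)_x=0$ with
$F=(-u_1,p,0,0,0)$. The energy $\eta(V)=\theta+|u|^2/2$ is strictly convex, with
$\nabla\eta=(-p,u,\theta)$. The pressure $p=\frac23v^{-5/3}e^s$ is convex. A Gaussian
integration gives
\[
|DM[V_+]\dot V|^2=|\dot u|^2+\tfrac23\theta_+\Bigl(\frac{\dot v}{v_+}\Bigr)^2
+\theta_+\Bigl(\dot s-\frac{2\dot v}{3v_+}\Bigr)^2=D^2\eta(V_+)[\dot V,\dot V].
\]
We \emph{identify} $\R^5$ with $\cN$ through $DM[V_+]$. The inner product on $\R^5$ is
then $D^2\eta(V_+)$, and a dot denotes the Euclidean pairing.

Following \cite{LYY}, write $f$ near $M_\#$ as $M[V]+G$ with $G$ microscopic, and put
$Y=V+G\in\cN\oplus\cN^\perp$. The map $Y\mapsto f$ is a local diffeomorphism of $\HH$
with differential $T_V=DM[V]P_0+P_1$. This operator is smooth in $V$ on each of
$\HH$, $\HH_{\pm\nu}$, and $T_{V_+}=I$. With $\Lambda_V=(\xi_1-u_1)/v$, equation
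\eqref{boltz} becomes
\begin{equation}\label{Yeq}
\begin{gathered}
\cR[Y]:=Y_t+\cA(V)Y_x-\cQ(Y)=0,\\
\cA(V)=T_V^{-1}\Lambda_VT_V,\qquad \cQ(Y)=2Q(M[V],G)+Q(G,G).
\end{gathered}
\end{equation}
The operator $\cA(V):\HH_\nu\to\HH_{-\nu}$ is smooth in $V$, and $\cA(V_+)$ is the
symmetric operator $\Lambda:=\Lambda_{V_+}$. Taking moments and using
$\theta s_t=\theta_t+pv_t$, we find
\begin{equation}\label{moments}
\begin{gathered}
P_0\cR[Y]=V_t+F(V)_x+\cB(V)G_x,\\
\cB(V)g=\Bigl(0,\ \int\xi_1\xi\,g\,d\xi,\
\frac1\theta\int\xi_1\bigl(\tfrac12|\xi|^2-u\cdot\xi\bigr)g\,d\xi\Bigr).
\end{gathered}
\end{equation}
By \eqref{coll} and the Lax--Milgram lemma, for $V$ near $V_+$ the operator
$L_V=2Q(M[V],\cdot)$ is an isomorphism between the microscopic subspaces of $\HH_\nu$
and $\HH_{-\nu}$. Its inverse is smooth in $V$.

By \eqref{moments}, $A:=DF(V_+)=P_0\Lambda P_0$ is symmetric, and $\cB(V_+)=P_0\Lambda$
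on microscopic functions. The eigenvalues of $DF(V)$ are
$\lambda_{1,3}(V)=\mp\sqrt{-p_v}$ and $\lambda_2=0$, the last one triple. We write
$\lambda_j$ for their values at $V_+$, and $\Pi_j$ for the eigenprojections of $A$. For
$i=1,3$, a unit eigenvector $r_i$ has components $r_i^s=0$ and
$r_i^{u_1}=-\lambda_ir_i^v$. We orient it so that
\[
\beta_i:=\ip{r_i}{D^2F(V_+)[r_i,r_i]}=\nabla\lambda_i(V_+)\cdot r_i>0,
\]
which is possible since $p_{vv}\ne0$. Finally, define on $\cN$
\begin{equation}\label{defB}
\chi=-L^{-1}P_1\Lambda,\qquad B=P_0\Lambda\chi,\qquad d_i=\ip{Br_i}{r_i}.
\end{equation}
Then $\ip{B\phi}{\phi'}=-\ip{L\chi\phi}{\chi\phi'}$, so $B$ is symmetric and
nonnegative. It is \emph{positive definite on each eigenspace of $A$}. Indeed, if
$A\phi=\lambda_j\phi$ and $\chi\phi=0$, then $\Lambda\phi=\lambda_j\phi$, and a
multiplication operator such as $\Lambda$ has no eigenfunctions. In particular $d_i>0$.

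We now attach to the $j$th wave of $U^E$, with left and right states $V_l,V_r$, a
smooth exact or approximate solution $Y^j=V^j+G^j$ of \eqref{Yeq}. We measure it by
\[
\fs_j=|Y^j_x|_\nu+|Y^j_{xx}|_\nu+|G^j|_\nu .
\]
Below, $c_0>0$ is a fixed, sufficiently small constant.

\subsection{Viscous contact wave}
The construction follows \cite{HXY}. Let $V^c(\Theta)$ be the state with pressure
$p_*$, velocity $u_*$ and temperature $\Theta$. The function
\[
\Gamma(\Theta)=\Lambda_{V^c}\,\partial_\Theta M[V^c]
=\frac{\xi_1-u_{1*}}{v}\Bigl(\frac{3|\xi-u_*|^2}{4\Theta^2}-\frac5{2\Theta}\Bigr)M[V^c]
\]
is microscopic and odd in $\xi-u_*$. Hence so is $\chi^c=L_{V^c}^{-1}\Gamma$.
Therefore $\int\xi_1\xi\,\chi^c\,d\xi=0$, and
\[
k(\Theta):=-\frac12\int\xi_1|\xi|^2\chi^c\,d\xi
=-\frac23v\Theta^2\int\frac{\chi^cL_{V^c}\chi^c}{M[V^c]}\,d\xi .
\]
By \eqref{coll} and continuity, $k\simeq1$ when $V^c$ is near $V_+$.

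Let $\Theta=\Theta(\zeta)$, $\zeta=x/\sqrt{1+t}$, solve
$\frac53\Theta_t=(k(\Theta)\Theta_x)_x$ with limits $\theta_*$ and $\theta^*$. It is
obtained, by Schauder's theorem, as a fixed point of
\[
\Theta\mapsto\theta_*+(\theta^*-\theta_*)
\frac{\int_{-\infty}^\zeta E_\Theta}{\int_\R E_\Theta},\qquad
E_\Theta(\zeta)=\frac1{k(\Theta)}\exp\Bigl(-\int_0^\zeta\frac{5\zeta'\,d\zeta'}{6k(\Theta)}\Bigr),
\]
among continuous functions with values between $\theta_*$ and $\theta^*$. The formula
shows that the first four derivatives of $\Theta$ are $O(\delta_2e^{-2c_0\zeta^2})$.

Let $V^2$ be $V^c(\Theta)$ with $\frac2{5p_*}k(\Theta)\Theta_x$ added to the component
$u_1$, and let $G^2=\chi^c(\Theta)\Theta_x$. By \eqref{moments}, the only nonzero
component of $P_0\cR[Y^2]$ is the time derivative of this added velocity. In the full
residual, the two terms of first order, $\Gamma\Theta_x$ and $L_{V^c}G^2$, cancel. With
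\[
\omega=(1+t)^{-1}e^{-c_0x^2/(1+t)},
\]
it follows that
\begin{equation}\label{contact}
\begin{gathered}
\fs_2\lesssim\delta_2(1+t)^{1/2}\omega,\qquad
\|P_0\cR[Y^2]\|_{L^1}\lesssim\delta_2(1+t)^{-1},\\
|V^2_t|+|G^2_x|_\nu+|\cR[Y^2]|_{-\nu}+|\cR[Y^2]_x|_{-\nu}\lesssim\delta_2\omega .
\end{gathered}
\end{equation}

\subsection{Boltzmann shock profile}
Suppose that the $i$th wave is a shock, with speed $\sigma_i=\lambda_i+O(\delta)$.

\begin{lemma}[{\cite[Theorem 1.1]{MZ}}]\label{MZ}
The Eulerian equation $f_t+\xi_1f_y=Q(f,f)$ has a travelling wave with profile $f^S$,
joining $M[V_l]$ to $M[V_r]$, such that for $k=0,1,2$
\[
|\partial_y^k(f^S-M[V_{l,r}])(y,\xi)|\lesssim\delta_i^{k+1}e^{-c\delta_i|y|}M_\#(\xi)^{3/4},
\]
with $V_l$ for $y\le0$ and $V_r$ for $y\ge0$.
\end{lemma}

The result is stated in \cite{MZ} for standing waves, with any power less than one of
a reference Maxwellian. A Galilean transformation gives the form above. In the mass
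coordinate we obtain a solution $Y^i(z)$, $z=x-\sigma_it$, of \eqref{Yeq} with the same
bounds in $\HH_\nu$. These bounds force the profile to be close to that of Burgers'
equation.

\begin{lemma}\label{shock}
There are $\alpha_i\simeq\delta_i$ and a constant $\vartheta\in(0,1)$ with the following
property. Put
\[
m_i(z)=\frac{\beta_i\alpha_i^2}{2d_i}\sech^2\Bigl(\frac{\beta_i\alpha_iz}{2d_i}\Bigr),
\qquad\mu_i(z)=\delta_i^2e^{-c_0\delta_i|z|}.
\]
After a translation of the profile,
\begin{equation}\label{shockb}
\fs_i+m_i\lesssim\mu_i,\qquad|G^i_z|_\nu\lesssim\delta_i\mu_i,\qquad
|V^i_z+m_ir_i|\lesssim\delta^\vartheta\mu_i .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$, except on $\delta_i$ and $\lambda_i$. With
$\mu=\delta_i^2e^{-c\delta_i|z|}$, Lemma \ref{MZ} gives $|Y'|_\nu\lesssim\mu$ and
$|Y''|_\nu\lesssim\delta_i\mu$. The microscopic part of \eqref{Yeq} is
$\cQ(Y)=P_1(\cA(V)-\sigma)Y'$. In $\HH_{-\nu}$ we have
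\[
\cQ(Y)=LG+O(\delta|G|_\nu),\qquad\cQ(Y)'=LG'+O(\delta|G'|_\nu+|V'||G|_\nu).
\]
Inverting $L$, we get in turn $|G|_\nu\lesssim\mu$, $|G'|_\nu\lesssim\delta_i\mu$ and
$G=-\chi V'+O(\delta\mu)$.

The macroscopic part is $(DF(V)-\sigma)V'=-\cB(V)G'$. It implies
$(A-\lambda_i)V'=O(\delta\mu)$. Hence $W=\ip{V-V_r}r$ satisfies
\[
V'=W'r+O(\delta\mu),\qquad V-V_r=Wr+O(\delta\delta_i).
\]
Put $2\alpha=W(-\infty)$. Then $|\alpha|\simeq\delta_i$, and $\alpha>0$ by the Lax
condition. Integrating the macroscopic equation from $+\infty$ gives
\[
F(V)-F(V_r)-\sigma(V-V_r)=-\cB(V_+)G+O(\delta\delta_i^2)=BV'+O(\delta\delta_i^2).
\]
Pair this with an eigenvector $r+O(\delta)$ of the adjoint of $DF(V_r)$, and expand $F$
at $V_r$. Since $|\lambda_i(V_r)-\sigma|\lesssim\delta_i$,
\[
(\lambda_i(V_r)-\sigma)W+\tfrac\beta2W^2=d\,W'+O(\delta\delta_i^2).
\]
Letting $z\to-\infty$ shows that $\lambda_i(V_r)-\sigma=-\beta\alpha+O(\delta\delta_i)$.
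Thus
\[
d\,W'=\tfrac\beta2W(W-2\alpha)+O(\delta\delta_i^2).
\]
By the decay bounds, $W=\alpha$ at some point with $|z|\lesssim1/\delta_i$, which we
take as the origin. Without the error term the solution would be
$\alpha-\alpha\tanh(\beta\alpha z/2d)$, whose derivative is $-m$. Gronwall's inequality
and the decay bounds therefore give
\[
|W'+m|\lesssim\delta_i^2\min\{\delta e^{C\delta_i|z|},\,e^{-c\delta_i|z|}\}
\lesssim\delta^\vartheta\delta_i^2e^{-c_0\delta_i|z|}
\]
for small $\vartheta$ and $c_0$.
\end{proof}

\subsection{Rarefaction wave}
Suppose that the $i$th wave is a rarefaction. As in \cite{MN}, let $V^i$ take values
on the rarefaction curve, with $\ell=\lambda_i(V^i)$ solving
\[
\ell_t+\ell\ell_x=0,\qquad
\ell(0,x)=\ell_0(x):=\tfrac12(\ell_l+\ell_r)+\tfrac12(\ell_r-\ell_l)\tanh(\delta_ix),
\]
where $\ell_{l,r}=\lambda_i(V_{l,r})$. Then $V^i_t+F(V^i)_x=0$, the entropy $s$ is
constant, and $v^i_t>0$. As in \cite{LYYZ}, put $G^i=L_{V^i}^{-1}P_1\cA(V^i)V^i_x$, so
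that $\cR[Y^i]=G^i_t+\cA(V^i)G^i_x-Q(G^i,G^i)$.

Along $x=x_0+t\ell_0(x_0)$, with $J=1+t\ell_0'$, we have $\ell_x=\ell_0'/J$ and
$|\ell_{xx}|+|\ell_{xxx}|\lesssim\delta_i\ell_0'/J^3$. Moreover
$\ell_0'\simeq\delta_i\operatorname{dist}(\ell_0,\{\ell_l,\ell_r\})$. Integrating with
$\ell_0$ as the variable, we obtain
\begin{equation}\label{rare}
\begin{gathered}
\fs_i+|V_t^i|\lesssim\ell_x\lesssim\frac{\delta_i^2}{1+\delta_i^2t},\\
\bigl\|\,|G^i_x|_\nu+|\cR[Y^i]|_{-\nu}+|\cR[Y^i]_x|_{-\nu}\bigr\|_{L^1\cap L^\infty}
\lesssim\frac{\delta_i^2}{1+\delta_i^2t}.
\end{gathered}
\end{equation}
At distance $z$ outside the fan $[\ell_lt,\ell_rt]$ we have
$\ell_x\lesssim\delta_i^2e^{-2\delta_iz}$. By $L^1$ contraction for Burgers' equation,
$V^i$ stays within $O(1)$ of the self-similar wave in $L^1$. The squared $L^2$
distance is therefore $O(\delta_i)$.

\section{Main proposition: the a priori estimate}\label{s:prop}

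\subsection{Composite approximate wave and dynamical shifts}
If the $i$th wave is a shock, we evaluate $Y^i,m_i,\mu_i$ from now on at
$z=x-\sigma_it-X_i(t)$. Sums involving $X_i$ or $\mu_i$ run over the shocks only. Set
\[
\bar Y=\bar V+\bar G=Y^1+Y^2+Y^3-V_*-V^*,\qquad\tY=Y-\bar Y=\phi+g,
\]
where $\phi=V-\bar V$ and $g=G-\bar G$. Put $w_i=\ip\phi{r_i}$. The shifts are defined
by $X_i(0)=0$ and
\begin{equation}\label{shift}
\dot X_i=\beta_i\bar w_i,\qquad\bar w_i=\frac1{2\alpha_i}\int m_iw_i\,dx .
\end{equation}
Since $\int m_i=2\alpha_i$, this is the average perturbation of the characteristic
speed in the layer. The right side is bounded, continuous in $t$ and Lipschitz in the
shifts. Hence there is a unique $C^1$ solution for as long as $f$ exists near $M_\#$.
Clearly
\begin{equation}\label{Xdot}
|\dot X_i|\lesssim\|\phi\|_{L^\infty},\qquad
\delta_i|\dot X_i|^2+|\dot X_i|\int\mu_i|\phi|\,dx\lesssim\int\mu_i|\phi|^2dx .
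\end{equation}

\subsection{Main proposition}
Define $\cE=\|\tY\|^2+\|\tY_x\|^2$ and
\[
\cD_0=\|\phi_x\|^2+\|g\|_\nu^2+\|g_x\|_\nu^2+\sum_i\int\mu_i|\phi|^2dx,\qquad
\cD=\cD_0+\int\omega|\phi|^2dx .
\]

\begin{proposition}\label{apriori}
There is a constant $C$ such that the following holds for all sufficiently small
$\epsilon>0$. If $\delta\le\epsilon$, and $f$ is a solution on $[0,T]$ with
$\cE\le\epsilon^2$, then
\[
\sup_{[0,T]}\cE+\int_0^T\cD\,dt\le C(\cE(0)+\delta).
\]
\end{proposition}

We assume the hypotheses of this proposition in the rest of this section and in
Sections \ref{s:low}--\ref{s:end}. By Sobolev's inequality, $|\tY|$, $|V-V_+|$ and
$|\dot X_i|$ are $O(\epsilon)$.

\subsection{Wave interaction estimates}
Define the residual $\cR=\cR[\bar Y]+\sum_i\dot X_iY^i_x$, in which the terms
containing $\dot X_i$ cancel. Put
\[
\gamma=\frac{\delta^2}{1+\delta^2t}+\frac\delta{1+t},\qquad
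n=\delta^{-2/3}\gamma^{4/3}+(1+t)^{-3/2},\qquad
q=\sum_i\mu_i+\delta(1+t)^{1/2}\omega+\gamma .
\]
Then
\begin{equation}\label{gam}
\gamma\lesssim\min\{\delta,(1+t)^{-1}\},\qquad\gamma^2\lesssim\delta n,\qquad
\int_0^\infty n\,dt\lesssim1 .
\end{equation}
By \eqref{contact}, \eqref{shockb} and \eqref{rare},
\begin{equation}\label{size}
\sum_j\fs_j+|\bar V_t|\lesssim q\lesssim\delta,\qquad
\|\fs_j\|_{L^1\cap L^\infty}\lesssim\delta .
\end{equation}

\begin{lemma}\label{resid}
We have $\|P_0\cR\|_{L^1}\lesssim\gamma$ and
$\|\cR\|_{-\nu}^2+\|\cR_x\|_{-\nu}^2\lesssim\delta n$.
\end{lemma}

\begin{proof}
The residuals of the individual waves obey these bounds, by \eqref{contact} and
\eqref{rare}; an unshifted shock has none. What remains of $\cR$ is
\[
\mathcal I=\sum_j\Bigl[(\cA(\bar V)-\cA(V^j))Y^j_x-2Q(M[\bar V]-M[V^j],G^j)
-Q(\bar G-G^j,G^j)\Bigr].
\]
Hence $|\mathcal I|_{-\nu}+|\mathcal I_x|_{-\nu}\lesssim\sum_j\fs_je_j$, where
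$e_j=|\bar Y-Y^j|_\nu+|(\bar Y-Y^j)_x|_\nu\lesssim\delta$.

The points $x=\pm\lambda_3t/2$ cut $\R$ into intervals $I_1,I_2,I_3$. A shock centre or
a rarefaction fan of the $i$th family lies within $O(\epsilon t)$ of $\lambda_it$. So
the tail bounds of Section \ref{s:prel} give, for $j=1,2,3$,
\[
\|\fs_j\|_{(L^1\cap L^\infty)(\R\setminus I_j)}\lesssim\delta_je^{-c\delta_jt}
\lesssim\delta/(1+\delta t).
\]
The function $\bar Y-Y^j$ is the sum of the deviations of the other two waves from
their end states on the side of $I_j$. Integrating their derivatives, we get
$e_j\lesssim\delta/(1+\delta t)$ on $I_j$. Treating $I_j$ and its complement
separately, we conclude that
$\|\fs_je_j\|_{L^1\cap L^\infty}\lesssim\delta^2/(1+\delta t)\le\gamma$.
\end{proof}

\subsection{The perturbation system}
We write $\Err$ for any function of time with the following property: for each
$\tau>0$, once $\epsilon$ is small enough in terms of $\tau$ and $U_+$,
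\begin{equation}\label{err}
|\Err|\le\tau\cD+C_\tau n(t)(\cE+\delta).
\end{equation}
Examples are $\epsilon^\vartheta\cD$, $n\cE$ and $\gamma\|\phi\|_{L^\infty}$. For the
last one, note that
\[
\gamma\|\phi\|_{L^\infty}\lesssim\gamma\cE^{1/4}\cD^{1/4}
\le\tau\cD+C_\tau\gamma^{4/3}\cE^{1/3},\qquad
\gamma^{4/3}\cE^{1/3}\le n\,\delta^{2/3}\cE^{1/3}\le n(\cE+\delta).
\]
We call a function $S(t,x)$ \emph{negligible} if $\|S\|_{-\nu}^2=\Err$; for scalar
functions the $L^2$ norm is meant. In that case $\|S\|_{-\nu}\cD^{1/2}=\Err$, by
Young's inequality. The functions
\begin{equation}\label{negl}
\epsilon|\tY_x|_\nu,\qquad\epsilon|g|_\nu,\qquad q|\phi|,\qquad|\dot X_i|\mu_i,\qquad
\cR,\qquad\cR_x
\end{equation}
are negligible. This follows from
$q^2\lesssim\delta^2(\sum_i\mu_i+\omega)+\gamma^2$, from \eqref{Xdot}, and from Lemma
\ref{resid}.

Subtracting the equation for $\bar Y$ from \eqref{Yeq} gives
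\[
\tY_t+\cA(V)\tY_x=\cQ(Y)-\cQ(\bar Y)-(\cA(V)-\cA(\bar V))\bar Y_x
+\sum_i\dot X_iY^i_x-\cR,
\]
where
\[
\cQ(Y)-\cQ(\bar Y)=Lg+2Q(M[V]-M_\#,g)+2Q(M[V]-M[\bar V],\bar G)+Q(g+2\bar G,g).
\]
We use this equation in two forms. By \eqref{coll}, \eqref{size} and \eqref{negl}, it
has constant coefficients up to a negligible term:
\begin{equation}\label{frozen}
\tY_t+\Lambda\tY_x=Lg+S_0,\qquad S_0\text{ negligible}.
\end{equation}
By \eqref{moments}, its macroscopic part is exactly
\begin{equation}\label{macro}
\phi_t+(F(V)-F(\bar V))_x=\Sigma:=-\cB(V)g_x+\sum_i\dot X_iV^i_x+\rho,
\end{equation}
with $\rho=-(\cB(V)-\cB(\bar V))\bar G_x-P_0\cR$. The bounds on $G^j_x$ in
\eqref{contact}, \eqref{shockb} and \eqref{rare}, together with Lemma \ref{resid}, give
\begin{equation}\label{rho}
\int|\phi||\rho|\,dx\lesssim\delta\cD+\gamma\|\phi\|_{L^\infty}=\Err .
\end{equation}
The energy identities below hold for almost every $t$. They are justified in
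$\mathcal X_T$ by mollifying in the space variable.

\section{Proof of the main result}\label{s:proof}

\subsection{Global continuation}
The next proposition is proved in the Appendix.

\begin{proposition}\label{local}
There is $\epsilon_*>0$ with the following property. Suppose that $f(0)\ge0$, that
$f(0)-\hat f\in H^1(\R;\HH)$, and that
\[
\sup_x|f(0)-M_\#|+\|f_x(0)\|+\|G(0)\|\le\epsilon_* .
\]
Then \eqref{boltz} has a unique solution on $[0,1]$. It is nonnegative, and
$|f-M_\#|\lesssim\epsilon_*$.
\end{proposition}

The Riemann solution $V^E$ is the sum of its three waves minus $V_*+V^*$. Compare each
$Y^j$ with the corresponding Euler wave, using Section \ref{s:prel}. Moving the $i$th
shock by $X_i$ costs $O(\delta_i^2|X_i|)$ in the squared norm, so
\begin{equation}\label{dist}
\|\bar Y(t)-V^E(t)\|^2\lesssim\delta+\delta^2t^{1/2}+\sum_i\delta_i^2|X_i(t)| .
\end{equation}

Let the data satisfy \eqref{prep} with $\kappa=1$. Sobolev's inequality on each
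half-line gives $|f_0-M_\#|\lesssim\varepsilon_1+\delta$. Since $f\mapsto Y$ is a local
diffeomorphism, \eqref{prep}, \eqref{size} and \eqref{dist} yield
$\cE(0)\lesssim\varepsilon_1^2+\delta$.

Fix $\epsilon$ so small that Proposition \ref{apriori} applies, and that
$\cE\le\epsilon^2$ and $\delta\le\epsilon$ imply the smallness hypothesis of
Proposition \ref{local}. The latter is possible by \eqref{size}. Then choose
$\delta_0\le\epsilon$ so small that $\cE(0)$ and $C(\cE(0)+\delta)$ are at most
$\epsilon^2/2$. As long as $\cE\le\epsilon^2$, the solution extends for one more unit
of time, and in fact $\cE\le\epsilon^2/2$. Since $\cE$ is continuous, the solution is
global, unique and nonnegative. By \eqref{Xdot},
\begin{equation}\label{global}
\sup_{t\ge0}\cE+\sum_i\delta_i\int_0^\infty|\dot X_i|^2dt\lesssim\varepsilon_1^2+\delta .
\end{equation}

\subsection{Rescaling and convergence}\label{s:rescale}

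\begin{proof}[Proof of Theorem \ref{main}]
The function $f(t,x,\xi)=f^\kappa(\kappa t,\kappa x,\xi)$ solves the problem with
$\kappa=1$, and \eqref{prep} is invariant under this scaling. So existence, uniqueness
and nonnegativity are proved. By \eqref{global} and the Cauchy--Schwarz inequality,
$\delta_i^2|X_i(t)|\lesssim\delta^{3/2}(\varepsilon_1^2+\delta)^{1/2}t^{1/2}$. With
\eqref{dist} we get
\[
\|f(t)-M[U^E(t)]\|^2\lesssim\cE+\|\bar Y-V^E\|^2
\lesssim\varepsilon_1^2+\delta+\delta^{3/2}(\varepsilon_1^2+\delta)^{1/2}t^{1/2}.
\]
Since $U^E$ is self-similar, scaling back gives \eqref{rate}. Integrating in time, and
using that $M_\#$ is bounded and $\varepsilon_1^2,\delta\le\delta_0$, gives
\eqref{rateT}.
\end{proof}

\section{Low order estimates}\label{s:low}

\subsection{A scalar inequality}

\begin{lemma}\label{barg}
Let $w\in H^1(\R)$ and $\bar w=(2\alpha_i)^{-1}\int m_iw\,dz$. Then
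\[
\frac{\beta_i}2\int m_iw^2dz\le\alpha_i\beta_i\bar w^2+(\log2)\,d_i\|w'\|^2,\qquad
\int\mu_iw^2dz\lesssim\alpha_i\bar w^2+\|w'\|^2 .
\]
\end{lemma}

\begin{proof}
We have $|w(z)-w(0)|^2\le|z|\,\bigl|\int_0^z(w')^2\bigr|$ and
$\beta_i\int_0^\infty zm_i\,dz=2d_i\log2$. Adding the two half-lines,
\[
\int m_i(w-\bar w)^2+2\alpha_i(\bar w-w(0))^2=\int m_i(w-w(0))^2
\le\frac{2d_i\log2}{\beta_i}\|w'\|^2 .
\]
Since $\int m_iw^2=2\alpha_i\bar w^2+\int m_i(w-\bar w)^2$, the first inequality
follows. For the second, $\int\mu_i\lesssim\alpha_i$ and $\int|z|\mu_i\lesssim1$ give
$\int\mu_iw^2\lesssim\alpha_iw(0)^2+\|w'\|^2$, and the display controls $w(0)$.
\end{proof}

\subsection{Relative entropy method}
For a function $\Phi$ of the state, put
$\Phi(V|\bar V)=\Phi(V)-\Phi(\bar V)-\nabla\Phi(\bar V)\cdot\phi$. Define
\[
a=1+N\sum_i\sgn(\lambda_i)\int_{-\infty}^x\mu_i\,dx',\qquad
\mathcal L_0=\int a\,\eta(V|\bar V)\,dx+\frac12\|g\|^2 .
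\]
The constant $N$ is fixed in the next proof and depends only on $U_+$. Thus
$a=1+O(\delta)$ and $\mathcal L_0\simeq\|\tY\|^2$.

\begin{lemma}\label{entropy}
We have
\[
\dot{\mathcal L}_0\le\int\ip{Lg}g\,dx+\frac34\sum_{i=1,3}d_i\|w_{ix}\|^2
-c\sum_i\int\mu_i|\phi|^2dx+\Err .
\]
\end{lemma}

\begin{proof}
Put $\psi=u_1-\bar u_1$, $\pi=p(V)-p(\bar V)$ and
$Z=\nabla\eta(V)-\nabla\eta(\bar V)$. The chain rule gives
$\partial_t\eta(V|\bar V)=Z\cdot\phi_t+(\nabla\eta)(V|\bar V)\cdot\bar V_t$. Using
\eqref{macro} and $\nabla\eta=(-p,u,\theta)$, we obtain
\begin{equation}\label{rel}
\frac d{dt}\int a\,\eta(V|\bar V)=\int\bigl(a_t\,\eta(V|\bar V)+a_x\psi\pi\bigr)
+\int a\bigl(\theta(V|\bar V)\bar s_t-p(V|\bar V)\bar v_t\bigr)+\int aZ\cdot\Sigma .
\end{equation}

\emph{The microscopic terms.} The part $\rho$ of $\Sigma$ contributes $\Err$, by
\eqref{rho}. In the part $-\cB(V)g_x$ we integrate by parts and freeze the coefficients
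at $V_+$:
\[
-\int aZ\cdot\cB(V)g_x=\int\ip{\phi_x}{\Lambda g}
+O\Bigl(\int(\epsilon|\phi_x|+q|\phi|)\,|g|\Bigr)=\int\ip{\phi_x}{\Lambda g}+\Err .
\]
On the other hand, \eqref{frozen} and $\int\ip g{\Lambda g_x}=0$ give
\[
\frac12\frac d{dt}\|g\|^2=-\int\ip g{\Lambda\phi_x}+\int\ip{Lg}g+\Err .
\]
The terms containing $\Lambda$ cancel.

\emph{Contact and rarefaction waves.} The second integral in \eqref{rel} is linear in
$\bar V_t=\sum_jV^j_t$. The contact wave contributes
$O(\delta\int\omega|\phi|^2)=\Err$. A rarefaction contributes a nonpositive term,
because $s^i_t=0$, $v^i_t>0$ and $p$ is convex.

\emph{Shocks.} Each shock contributes three terms. Write
$\phi^\perp=\phi-w_ir_i$. Up to $O(\epsilon|\phi|^2)$, we have
$\eta(V|\bar V)=\frac12|\phi|^2$ and $\psi\pi=\frac12\ip{A\phi}\phi$. As $\lambda_i$ is
an extreme eigenvalue of $A$, the weight contributes
\[
\frac N2\sgn(\lambda_i)\int\mu_i\ip{(A-\lambda_i)\phi}\phi+\Err
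\le-\frac{N\lambda_3}2\int\mu_i|\phi^\perp|^2+\Err .
\]
By \eqref{shockb}, $V^i_t=\lambda_im_ir_i+O(\epsilon^\vartheta\mu_i)$. Since $r_i^s=0$
and $-\lambda_ir_i^v=r_i^{u_1}$, the second integral in \eqref{rel} contributes
\[
\frac12\int m_i\ip{r_i}{D^2F(V_+)[\phi,\phi]}+\Err
\le\frac{\beta_i}2\int m_iw_i^2+C\int\mu_i|\phi||\phi^\perp|+\Err .
\]
By \eqref{shockb}, \eqref{shift} and \eqref{Xdot}, the shift contributes
\[
\dot X_i\int aZ\cdot V^i_x=-\dot X_i\int m_iw_i+\Err=-2\alpha_i\beta_i\bar w_i^2+\Err .
\]
Since $\log2<\frac34$, the two inequalities of Lemma \ref{barg} give
\[
\frac{\beta_i}2\int m_iw_i^2-2\alpha_i\beta_i\bar w_i^2
\le\frac34d_i\|w_{ix}\|^2-c\int\mu_iw_i^2 .
\]
The displayed constants $c$ and $C$ do not depend on $N$. We fix $N$ so large that
\[
C|\phi||\phi^\perp|-cw_i^2-\tfrac12N\lambda_3|\phi^\perp|^2\le-\tfrac c2|\phi|^2 .
\]
Adding all the contributions proves the lemma.
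\end{proof}

\section{Higher order estimates}\label{s:high}

\subsection{Recovery of the diagonal diffusion}
Lemma \ref{entropy} asks for three quarters of the diffusion $d_i$ in each acoustic
field. The next lemma supplies all of it. Put
\[
B_d=\sum_j\Pi_jB\Pi_j,\qquad
K=\sum_{j\ne k}\frac{\Pi_jB\Pi_k}{\lambda_k-\lambda_j},\qquad
\mathcal L_1=\int\bigl(2\ip g{\chi\phi_x}-\ip{K\phi}{\phi_x}\bigr)dx .
\]
Then $K$ is skew-symmetric, $KA-AK=B-B_d$, and
$|\mathcal L_1|\lesssim\|\tY\|\,\|\phi_x\|$.

\begin{lemma}\label{cross}
We have
\[
\dot{\mathcal L}_1+\int\ip{Lg}g\,dx\le-\int\ip{B_d\phi_x}{\phi_x}dx
-c\|g+\chi\phi_x\|_\nu^2+C\|g_x\|_\nu\cD_0^{1/2}+\Err .
\]
\end{lemma}

\begin{proof}
By \eqref{defB}, the two components of \eqref{frozen} are
\[
\phi_t=-A\phi_x+P_0(S_0-\Lambda g_x),\qquad
g_t=L(g+\chi\phi_x)+P_1(S_0-\Lambda g_x).
\]
Integrating by parts in the terms containing $\phi_{xt}$, we get
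\[
\dot{\mathcal L}_1=2\int\bigl(\ip{g_t}{\chi\phi_x}-\ip{g_x}{\chi\phi_t}
-\ip{K\phi_t}{\phi_x}\bigr).
\]
Up to $O(\|g_x\|_\nu\cD_0^{1/2})+\Err$, this equals
\[
\int\bigl(2\ip{L(g+\chi\phi_x)}{\chi\phi_x}+2\ip{KA\phi_x}{\phi_x}\bigr).
\]
Now $2\ip{KA\phi_x}{\phi_x}=\ip{(B-B_d)\phi_x}{\phi_x}$, and
\[
\ip{Lg}g+2\ip{L(g+\chi\phi_x)}{\chi\phi_x}
=\ip{L(g+\chi\phi_x)}{g+\chi\phi_x}-\ip{B\phi_x}{\phi_x}.
\]
The terms containing $B$ cancel, and \eqref{coll} finishes the proof.
\end{proof}

\subsection{The first derivative}
Put $\bar f=M[\bar V]+\bar G$, $h=f-\bar f$ and
$\mathcal L_2=\int v^{-1}|h_x|^2dx$. Since
\[
h_x-\tY_x=(DM[V]-DM[V_+])\phi_x+(DM[V]-DM[\bar V])\bar V_x,
\]
we have
\begin{equation}\label{hY}
|h_x-\tY_x|_\nu\lesssim\epsilon|\phi_x|+q|\phi| .
\end{equation}

\begin{lemma}\label{deriv}
We have $\dot{\mathcal L}_2\le-c\|g_x\|_\nu^2+\Err$.
\end{lemma}

\begin{proof}
The difference $h$ solves $h_t+\Lambda_Vh_x=S$, where
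\[
S=Q(f,f)-Q(\bar f,\bar f)-(\Lambda_V-\Lambda_{\bar V})\bar f_x
+T_{\bar V}\Bigl(\sum_i\dot X_iY^i_x-\cR\Bigr).
\]
In the Eulerian coordinate $y$, defined by $dy=v\,dx+u_1dt$, this reads
$h_t+\xi_1h_y=S$, and $\mathcal L_2=\int|h_y|^2dy$. Hence
\[
\dot{\mathcal L}_2=2\int\ip{h_y}{S_y}\,dy=2\int v^{-1}\ip{h_x}{S_x}\,dx .
\]
We claim that $S_x-Lg_x$ is negligible. By \eqref{size},
$|\bar f_x|_\nu+|\bar f_{xx}|_\nu\lesssim q$. So the derivative of the last two terms of
$S$ is bounded in $\HH_{-\nu}$ by a sum of the functions \eqref{negl}. The derivative of
the first two terms is
\[
Lg_x+L(h_x-\tY_x)+2Q(\bar f_x,h)+2Q(f-M_\#,h_x).
\]
The second term is negligible by \eqref{hY}. The third is $O(q|\phi|+q|g|_\nu)$, hence
negligible too. For the last, $|f-M_\#|\lesssim\epsilon$ and
$|f-M_\#|_\nu\lesssim\epsilon+|g|_\nu$ give
\[
\|Q(f-M_\#,h_x)\|_{-\nu}\lesssim\epsilon\|h_x\|_\nu+\|h_x\|\sup_x|g|_\nu
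\lesssim\epsilon\|h_x\|_\nu+\epsilon\cD^{1/2}.
\]
With \eqref{hY}, this proves the claim. Using \eqref{hY} again and
$\ip{\phi_x}{Lg_x}=0$, we get $\dot{\mathcal L}_2=2\int v^{-1}\ip{g_x}{Lg_x}+\Err$. Now
apply \eqref{coll}.
\end{proof}

\section{Completion of the proof of the main proposition}\label{s:end}

It remains to control $\int\omega|\phi|^2$. Let $\phi^0$ consist of the components
$u_2,u_3,s$ of $\phi$, measured in the Euclidean norm, and let $\psi,\pi$ be as in Lemma
\ref{entropy}. Since $p_v<0$, we have $|\phi|^2\simeq|\phi^0|^2+\psi^2+\pi^2$. Put
\[
b=\int_{-\infty}^x\omega\,dx',\qquad
\mathcal L_3=-\int\Bigl(\frac12e^{-c_0x^2/(1+t)}|\phi^0|^2+b\,\psi\pi\Bigr)dx .
\]
Then $b\lesssim(1+t)^{-1/2}$, $|b_t|\lesssim(1+t)^{-3/2}$ and
$|\mathcal L_3|\lesssim\|\phi\|^2$.

\begin{lemma}\label{gauss}
We have $\dot{\mathcal L}_3\le-c\int\omega|\phi|^2dx+C\cD_0+\Err$.
\end{lemma}

\begin{proof}
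By \eqref{macro} and \eqref{size},
\[
\phi^0_t=\Sigma^0,\qquad\psi_t=-\pi_x+\Sigma^{u_1},\qquad
\pi_t=p_v(V)\psi_x+\nabla p(V)\cdot\Sigma+O(q|\phi|).
\]
Integrating by parts and using $b_x=\omega$, we find
\begin{align*}
\dot{\mathcal L}_3={}&-\frac12\int\omega\Bigl(\frac{c_0x^2}{1+t}|\phi^0|^2+\pi^2
+|p_v|\psi^2\Bigr)\\
&+O\Bigl(\int\bigl(|b_t|+bq+b|\phi_x|\bigr)|\phi|^2\Bigr)-\int\widetilde Z\cdot\Sigma,
\end{align*}
where
$\widetilde Z\cdot\Sigma=e^{-c_0x^2/(1+t)}\phi^0\cdot\Sigma^0+b\pi\Sigma^{u_1}
+b\psi\nabla p(V)\cdot\Sigma$.

For the first integral, write $\int\omega|\phi^0|^2=-\int x\,\partial_x(\omega|\phi^0|^2)$
and use $x^2\omega\lesssim1$. This gives
\[
\int\omega|\phi^0|^2\lesssim\int\frac{x^2}{1+t}\,\omega|\phi^0|^2+\|\phi_x\|^2 .
\]
So the first line is at most $-c\int\omega|\phi|^2+C\cD_0$.

The second integral is at most $C\cD_0+\Err$, because
$|b_t|+bq\lesssim\sum_i\mu_i+\delta\omega+(1+t)^{-3/2}$ and
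\[
\int b|\phi_x||\phi|^2\lesssim(1+t)^{-1/2}\cE^{3/4}\cD^{3/4}
\le\tau\cD+C_\tau(1+t)^{-2}\cE^3 .
\]

Finally, $|\widetilde Z|\lesssim|\phi|$ and
$|\partial_x(\widetilde Z\cdot\cB(V))|\lesssim|\phi_x|+(q+\omega^{1/2})|\phi|$. Integrate
by parts in the term containing $g_x$, and use \eqref{Xdot} and \eqref{rho} for the
others. We get
\[
\Bigl|\int\widetilde Z\cdot\Sigma\Bigr|\le C\|g\|\cD^{1/2}+C\cD_0+\Err .
\]
Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Since $B$ is positive definite on each eigenspace of $A$,
\[
\ip{B_d\phi_x}{\phi_x}-\frac34\sum_{i=1,3}d_iw_{ix}^2\ge c|\phi_x|^2 .
\]
Also $\|g\|_\nu\lesssim\|g+\chi\phi_x\|_\nu+\|\phi_x\|$. Adding Lemmas \ref{entropy} and
\ref{cross} and using Young's inequality, we obtain
\[
\frac d{dt}(\mathcal L_0+\mathcal L_1)\le-c\cD_0+C\|g_x\|_\nu^2+\Err .
\]
Put
\[
\mathcal L=\mathcal L_0+\mathcal L_1+N_1\mathcal L_2+N_2^{-1}\mathcal L_3,
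\]
with $N_1$ and $N_2$ large constants depending only on $U_+$. By Lemmas \ref{deriv} and
\ref{gauss}, $\dot{\mathcal L}\le-c\cD+\Err$.

By \eqref{hY}, $\|h_x-\tY_x\|\lesssim\epsilon\cE^{1/2}$. Together with
$\mathcal L_0\simeq\|\tY\|^2$ and the bounds on $\mathcal L_1$ and $\mathcal L_3$, this
shows that $\mathcal L\simeq\cE$ when $N_1,N_2$ are large and $\epsilon$ is small. We now
take $\tau$ small in \eqref{err}, and then $\epsilon$ small, to obtain
\[
\dot{\mathcal L}+c\cD\le Cn(t)(\mathcal L+\delta).
\]
Since $\int_0^\infty n\,dt\lesssim1$, Gronwall's inequality proves the proposition.
\end{proof}

\appendix
\section{Local existence}

\begin{proof}[Proof of Proposition \ref{local}]
The argument is standard. By conservation of mass, the relation $dy=v\,dx+u_1dt$
defines a $C^1$ change of variables fixing the origin, whether one starts from a
Lagrangian or from an Eulerian solution. It preserves the class of solutions and turns
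\eqref{boltz} into $f_t+\xi_1f_y=Q(f,f)$. We work with this equation.

Let $\widetilde M$ be the Maxwellian of a mollification of $V(0)$ at unit scale in $y$.
Then $\widetilde M-M_\#$ in $L^\infty(\R;\HH_\nu)$, $\widetilde M_y$ in
$H^1(\R;\HH_\nu)$, and $f(0)-\widetilde M$ in $H^1(\R;\HH)$ are all $O(\epsilon_*)$. The
function $k=f-\widetilde M$ must solve
\[
k_t+\xi_1k_y-Lk=2Q(\widetilde M-M_\#,k)+Q(k,k)-\xi_1\widetilde M_y .
\]
Put $\mathcal Y=L^2(0,1;H^1(\R;\HH_{-\nu}))$. Since $L+\nu$ is bounded on $\HH$,
Duhamel's formula and the energy identity show that $k_t+\xi_1k_y-Lk=S$ has a unique
solution in $\mathcal X_1$, with
\[
\|k\|_{\mathcal X_1}\lesssim\|k(0)\|_{H^1(\R;\HH)}+\|S\|_{\mathcal Y}.
\]
By \eqref{coll} and Sobolev's inequality,
\[
\|Q(k,k')\|_{\mathcal Y}\lesssim\|k\|_{\mathcal X_1}\|k'\|_{\mathcal X_1},\qquad
\|Q(\widetilde M-M_\#,k)\|_{\mathcal Y}\lesssim\epsilon_*\|k\|_{\mathcal X_1}.
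\]
For small $\epsilon_*$, the contraction principle gives a solution with
$\|k\|_{\mathcal X_1}\lesssim\epsilon_*$.

Let $k'$ be the difference between any other solution and this one, and suppose that
$k'(t_0)=0$. On $[t_0,t_0+t']$ the same estimates give
$\|k'\|_{\mathcal X}\lesssim(\epsilon_*+\|k'\|_{\mathcal X})\|k'\|_{\mathcal X}$. Since
$\|k'\|_{\mathcal X}\to0$ as $t'\to0$, we get $k'=0$ for small $t'$. This proves
uniqueness.

For nonnegativity, put $f^-=\max\{-f,0\}\le|k|$. The loss term is $\nu_ff$, and
$\nu_f\ge c(1+|\xi|)$ because $|f-M_\#|\lesssim\epsilon_*$. The gain term satisfies,
pointwise in $\xi$,
\[
Q^+(f,f)\ge-2Q^+\bigl(M_\#+\max\{f-M_\#,0\},\,f^-\bigr).
\]
Test the equation with $-f^-$, and use \eqref{coll} and the boundedness of
$Q^+(M_\#,\cdot)$ on $\HH$. This gives
\[
\frac d{dt}\|f^-\|^2+c\|f^-\|_\nu^2\le C\epsilon_*\|f^-\|_\nu^2
+C\Bigl(1+\sup_y|f-M_\#|_\nu^2\Bigr)\|f^-\|^2 .
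\]
The last bracket is integrable in time and $f^-(0)=0$, so $f^-=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} V. Bargmann, \emph{On the number of bound states in a central field of
force}, Proc. Nat. Acad. Sci. USA 38 (1952).

\bibitem{Ca} R. E. Caflisch, \emph{The fluid dynamic limit of the nonlinear Boltzmann
equation}, Comm. Pure Appl. Math. 33 (1980).

\bibitem{CN} R. E. Caflisch and B. Nicolaenko, \emph{Shock profile solutions of the
Boltzmann equation}, Comm. Math. Phys. 86 (1982).

\bibitem{CKK} M. Choe, M.-J. Kang and C. Kim, \emph{Hydrodynamic limit of the Boltzmann
equation toward generic Riemann solutions with shocks}, arXiv:2605.24392.

\bibitem{Da} C. M. Dafermos, \emph{The second law of thermodynamics and stability},
Arch. Ration. Mech. Anal. 70 (1979).

\bibitem{DP} R. J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation
laws}, Indiana Univ. Math. J. 28 (1979).

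\bibitem{HKK} S. Han, M.-J. Kang and J. Kim, \emph{Large-time behavior of composite waves
of viscous shocks for the barotropic Navier--Stokes equations}, SIAM J. Math. Anal. 55
(2023).

\bibitem{HLM} F. Huang, J. Li and A. Matsumura, \emph{Asymptotic stability of combination
of viscous contact wave with rarefaction waves for one-dimensional compressible
Navier--Stokes system}, Arch. Ration. Mech. Anal. 197 (2010).

\bibitem{HWWY} F. Huang, Y. Wang, Y. Wang and T. Yang, \emph{The limit of the Boltzmann
equation to the Euler equations for Riemann problems}, SIAM J. Math. Anal. 45 (2013).

\bibitem{HXY} F. Huang, Z. Xin and T. Yang, \emph{Contact discontinuity with general
perturbations for gas motions}, Adv. Math. 219 (2008).

\bibitem{HL} X. Huang and H. Lee, \emph{Time-asymptotic stability of composite wave of
viscous shocks and viscous contact wave for Navier--Stokes--Fourier equations},
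arXiv:2504.04014.

\bibitem{KV1} M.-J. Kang and A. F. Vasseur, \emph{$L^2$-contraction for shock waves of
scalar viscous conservation laws}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34
(2017).

\bibitem{KV2} M.-J. Kang and A. F. Vasseur, \emph{Contraction property for large
perturbations of shocks of the barotropic Navier--Stokes system}, J. Eur. Math. Soc. 23
(2021).

\bibitem{KVW} M.-J. Kang, A. F. Vasseur and Y. Wang, \emph{Time-asymptotic stability of
generic Riemann solutions for compressible Navier--Stokes--Fourier equations},
arXiv:2306.05604.

\bibitem{Ka} S. Kawashima, \emph{Large-time behaviour of solutions to
hyperbolic-parabolic systems of conservation laws and applications}, Proc. Roy. Soc.
Edinburgh Sect. A 106 (1987).

\bibitem{KMV} Y.-S. Kwon, J. Meng and A. Vasseur, \emph{$a$-contraction applied to the
time-asymptotic stability of weak shocks for a general 1-D viscous system},
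arXiv:2611.01258.

\bibitem{LYY} T.-P. Liu, T. Yang and S.-H. Yu, \emph{Energy method for Boltzmann
equation}, Phys. D 188 (2004).

\bibitem{LYYZ} T.-P. Liu, T. Yang, S.-H. Yu and H.-J. Zhao, \emph{Nonlinear stability of
rarefaction waves for the Boltzmann equation}, Arch. Ration. Mech. Anal. 181 (2006).

\bibitem{LY} T.-P. Liu and S.-H. Yu, \emph{Boltzmann equation: micro-macro decompositions
and positivity of shock profiles}, Comm. Math. Phys. 246 (2004).

\bibitem{MN} A. Matsumura and K. Nishihara, \emph{Asymptotics toward the rarefaction waves
of the solutions of a one-dimensional model system for compressible viscous gas}, Japan
J. Appl. Math. 3 (1986).

\bibitem{Me} J. Meng, \emph{Time-asymptotic stability of composite weak planar waves for a
general $n\times n$ multi-D viscous system}, arXiv:2501.14188.

\bibitem{MZ} G. M\'etivier and K. Zumbrun, \emph{Existence and sharp localization in
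velocity of small-amplitude Boltzmann shocks}, Kinet. Relat. Models 2 (2009);
arXiv:0907.1525.

\bibitem{Ni} T. Nishida, \emph{Fluid dynamical limit of the nonlinear Boltzmann equation
to the level of the compressible Euler equation}, Comm. Math. Phys. 61 (1978).

\bibitem{SK} Y. Shizuta and S. Kawashima, \emph{Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann equation},
Hokkaido Math. J. 14 (1985).

\bibitem{WY} Y. Wang and Q. Yu, \emph{Time-asymptotic stability of generic Riemann
solutions for Boltzmann equation}, arXiv:2501.04399.

\bibitem{Yu} S.-H. Yu, \emph{Hydrodynamic limits with shock waves of the Boltzmann
equation}, Comm. Pure Appl. Math. 58 (2005).

\end{thebibliography}

\end{document}
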